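\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Guessing cards with bounded memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 62L99, 68Q17, 68W27}

\begin{abstract}
A shuffled deck contains $m$ copies of each of $n$ types of cards. A player guesses the cards one after another and sees each card after guessing it. Repeating a single guess scores $m$, and the best score is achieved by keeping count of every type. We determine what can be achieved with $s$ bits of memory. Let $k=\min\{n,s/\ln(2m)\}$. If $k\to\infty$ and $s\gg(\ln n)^2$, then the optimal expected score exceeds $m$ by
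$$(1+o(1))\bigg(\frac{\pi}{\sqrt2}\sqrt{m\ln k}+\ln n+\sum_{j=2}^m\min\Big\{\frac{\ln n}{j},\frac{\ln k}{j-1}\Big\}\bigg),$$
with no restriction on the relative size of $m$ and $n$. For $s=O((\ln n)^2)$ the excess is $(\pi/\sqrt2+o(1))\sqrt{m\ln k}+\Theta(\sqrt s)$. Unlimited memory gives back the leading terms of He \& Ottolini, Ottolini \& Steinerberger and Dey \& Manthripragada. The case $m=1$ is due to Menuhin \& Naor.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Counting cards}
Take a uniformly shuffled deck with $n$ types of cards and $m$ cards of each type. A player names a type, the top card is turned over and removed, and this is repeated until no card is left. The score is the number of cards named correctly. The game measures how well one can do in an ESP experiment without any ESP \cite{D78}, and how predictable the treatments in a clinical trial are \cite{BH57}. Naming the same type every time scores exactly $m$. Diaconis \& Graham \cite{DG81} showed that it is optimal to name a type with the most copies left.

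The optimal player therefore maintains $n$ running counts, which is a great deal to ask of a test subject or a gambler. How much of the advantage is available to someone who can remember less? Diaconis, Graham \& Spiro \cite{DGS22} raised the question of practical strategies, and Menuhin \& Naor \cite{MN22} introduced the game with bounded memory for decks of distinct cards. We study it for arbitrary $m$ and $n$.

A \emph{strategy with $s$ bits}, where $s\geq1$, has at most $2^s$ states, one of which is the initial state. The guess is a function of the current state. The next state is a function of the current state and the type just revealed. Both functions are arbitrary. We write $S_{n,m}(s)$ for the largest expected score of such a strategy, and $S_{n,m}$ for the optimal expected score with unlimited memory.

\subsection{Results}
The case of unlimited memory is well understood. Diaconis \& Graham \cite{DG81} treated fixed $n$. For fixed $m$, Diaconis, Graham, He \& Spiro \cite{DGHS22} proved $S_{n,m}\sim H_m\ln n$, where $H_m=1+\dots+1/m$, and He \& Ottolini \cite{HO21} found the constant term. The first result in which both parameters grow is the following.

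\begin{thm}[Ottolini \& Steinerberger \cite{OS22}]
Fix $\varepsilon>0$. If $n\to\infty$ and $(\ln n)^{3+\varepsilon}=O(m)$, then
$$S_{n,m}-m\sim\frac{\pi}{\sqrt2}\sqrt{m\ln n}.$$
\end{thm}

The range between this theorem and fixed $m$ was filled in recently.

\begin{thm}[Dey \& Manthripragada \cite{DM26}]
If $m,n\to\infty$, then
$$S_{n,m}-m\sim\frac{\pi}{\sqrt2}\sqrt{m\ln n}+(\ln n)\ln\min\{m,\ln n\}.$$
\end{thm}

With bounded memory, the only results we know of concern $m=1$. There the optimal score is $H_n$, and surprisingly little memory is needed to come close to it.

\begin{thm}[Menuhin \& Naor \cite{MN22}]
One has $S_{n,1}(s)=O(\min\{\ln n,\sqrt s\})$. For each $\delta>0$, there is a strategy with $O_\delta((\ln n)^2)$ bits whose expected score is at least $(1-\delta)\ln n$ for large $n$.
\end{thm}

When cards repeat, finding a type that is still in the deck is no longer enough: the player needs a type with unusually many copies left. This turns out to be far more expensive. Counting one type takes about $\log_2(2m)$ bits, so up to a constant factor the player can afford to count
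$$k=\min\Big\{n,\frac{s}{\ln(2m)}\Big\}$$
types. Our result covers every regime in which this number grows.

\begin{thm}[Main Result]
Let $n,m,s$ vary in any way such that $k\to\infty$.
\begin{enumerate}
\item[(a)] If $s/(\ln n)^2\to\infty$, then
\begin{equation}\label{main}
S_{n,m}(s)-m\sim\frac{\pi}{\sqrt2}\sqrt{m\ln k}+\ln n+\sum_{j=2}^m\min\Big\{\frac{\ln n}{j},\frac{\ln k}{j-1}\Big\}.
\end{equation}
\item[(b)] If $s=O((\ln n)^2)$, then
$$S_{n,m}(s)-m=\Big(\frac{\pi}{\sqrt2}+o(1)\Big)\sqrt{m\ln k}+\Theta(\sqrt s),$$
where the constants in $\Theta$ depend only on the bound for $s/(\ln n)^2$.
\end{enumerate}
\end{thm}

For $k=n$ the right side of \eqref{main} is $\pi\sqrt{(m\ln n)/2}+H_m\ln n$, which contains all the first-order results above with $n\to\infty$. Two other cases show the effect of memory. For a square deck, as in the Zener experiment, and any $s\gg\ln n$,
$$S_{n,n}(s)=n+\Big(\frac{\pi}{\sqrt2}+o(1)\Big)\sqrt{n\ln\min\{n,s/\ln n\}}.$$
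Thus $n^\alpha$ bits, $0<\alpha\leq1$, buy a fraction $\sqrt\alpha$ of the full advantage. No way of compressing the past does better, to first order, than counting as many types as possible and ignoring the others. For fixed $m$, on the other hand,
$$\frac{S_{n,m}(\lfloor n^\alpha\rfloor)}{\ln n}\longrightarrow 1+\sum_{j=2}^m\min\Big\{\frac1j,\frac{\alpha}{j-1}\Big\}.$$
Here compression does help, and there are phase transitions at $\alpha=\frac12,\frac23,\dots,\frac{m-1}{m}$. The optimal score is reached to first order exactly when $\alpha\geq1-1/m$. In particular, the memory needed for this jumps from polylogarithmic for distinct cards to $n^{1/2+o(1)}$ for a deck of pairs.

A count of the rounds costs $\lceil\log_2(mn+1)\rceil$ bits. Hence, when $s\geq\ln n$, the theorem also holds for players who are told the round number for free. It then holds for randomized players too, since their coin tosses can be fixed in advance. We leave open the case of bounded $k$ and the constant in the term $\Theta(\sqrt s)$. That constant affects the leading order only in the window $m\ln k\lesssim s\lesssim(\ln n)^2$.

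The three terms in \eqref{main} have a simple explanation. Let $W(p)$ be the number of remaining copies of the guessed type when a fraction $p$ of the deck is left. We shall see that the expected score is $\int_0^1\E W(p)\,dp/p$. A player who counts $k$ types can choose the largest of $k$ binomials, so that $\E W(p)\approx mp+\sqrt{2mp(1-p)\ln k}$. As in \cite{OS22}, the second summand integrates to $\pi\sqrt{(m\ln k)/2}$.

Near the end of the game, $\mu=mp$ is small and only a fraction $\mu$ of the types is still present. An algebraic summary able to recover about $k$ cards can then cover $\min\{n,k/\mu\}$ types. One of these has $j$ copies left roughly when $\min\{n,k/\mu\}\mu^j\geq1$. The set of such $\mu\leq1$ has $d\mu/\mu$-measure $\ln n$ for $j=1$ and $\min\{\ln n/j,\ln k/(j-1)\}$ for $j\geq2$. This suggests a strategy, and most of the work lies in showing that no other strategy is better.

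\section{Proof}
\subsection{Outline}
Section \ref{sec:bits} turns the game into a problem about a machine that reads independent bits. Section \ref{sec:end} bounds the factorial moments of $W(p)$, which controls the end of the deck. Section \ref{sec:bulk} gives the sharp bound in the bulk. Both arguments use the fact that the player cannot know when an undealt card would have been dealt. Section \ref{sec:strategy} describes the strategy, and Section \ref{sec:final} collects the estimates.

Several ideas come from earlier work. The integral formula appears in \cite{DM26} for the greedy strategy, and our estimates of maxima of binomials are similar to those there. Comparing Hellinger distance with mutual information is the method of Bar-Yossef, Jayram, Kumar \& Sivakumar \cite{BJKS04}. Gaining a logarithm by adding up conditional information over many time scales is an idea of Braverman, Garg \& Woodruff \cite{BGW20}, who used it for the majority of a stream of coin tosses and for several interleaved copies of that problem. Lemma \ref{lem:last} and the nested subsets in our strategy adapt arguments of \cite{MN22}; such subsets were used earlier for mirror games \cite{F19,GS19}. Encoding a small set by a polynomial is standard \cite{MTZ03}.

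Throughout, we write
$$N=mn,\qquad \mu=mp,\qquad \ell=\ln n,\qquad L=\ln k\leq\ell,$$
and
$$\Sigma=\sum_{j=2}^m\min\Big\{\frac{\ell}{j},\frac{L}{j-1}\Big\},\qquad\Phi=\frac{\pi}{\sqrt2}\sqrt{mL}+\Sigma.$$
We have $L(H_m-1)\leq\Sigma\leq LH_m$. Consequently, as $k\to\infty$,
\begin{equation}\label{small}
\sqrt m+\ln^2(2m)=o(\Phi),\qquad L\ln m=O(\Phi).
\end{equation}

We use the following textbook facts \cite{PW25}, with information measured in nats. If $M$ takes at most $2^s$ values and $R_1,R_2,\dots$ are independent, then
\begin{equation}\label{info}
\sum_c I(R_c;M)\leq\sum_c I(R_c;M\mid R_{<c})\leq s\ln2\leq s,
\end{equation}
where $R_{<c}$ denotes the variables preceding $R_c$. The Hellinger distance $d_H(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_2$ does not increase when the same Markov kernel is applied to $\alpha$ and $\beta$, and $d_H(\alpha,\beta)^2\leq\KL(\alpha\|\beta)$. Finally, Pinsker's inequality says that the relative entropy between Bernoulli laws with means $a$ and $p$ is at least $2(a-p)^2$.

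\subsection{Reduction to independent bits}\label{sec:bits}
Fix a strategy. Give the cards $c$ independent uniform labels $U_c\in(0,1)$ and deal them in decreasing order of their labels. At \emph{time $p$}, the cards with $U_c<p$ remain. Let $X_i$ be the number of remaining cards of type $i$, so that the $X_i$ are independent $\Bin(m,p)$ variables. Let $G$ be the current guess, and put
$$W=W(p)=X_G,\qquad A(p)=\E W(p)-mp.$$

\begin{lemma}\label{lem:int}
For $0<p_0\leq1$, the expected number of correct guesses made on cards with $U_c<p_0$ is $\int_0^{p_0}\E W(p)\,dp/p$.
\end{lemma}
\begin{proof}
Let $a_t$ be the probability of a correct guess when $t$ cards remain. The order of the deck is independent of the set of labels. Given that $t$ cards remain at time $p$, the mean of $W(p)$ is therefore $ta_t$. Hence
$$\frac{\E W(p)}{p}=\sum_{t=1}^Na_t\cdot t\binom Nt p^{t-1}(1-p)^{N-t}.$$
The coefficient of $a_t$ is the density of the $t$-th smallest label. Integrating over $(0,p_0)$ gives the claim.
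\end{proof}

We split the integral at $\mu=1$ and obtain
\begin{equation}\label{split}
\E[\text{score}]-m=\sum_{j=1}^mI_j-1+\int_{1/m}^1A(p)\,\frac{dp}{p},\qquad I_j=\int_0^1\PP(W\geq j)\,\frac{d\mu}{\mu}.
\end{equation}

For a fixed $p\in(0,1)$ there is a more useful way to generate $(G,X_1,\dots,X_n)$. Give each card a Bernoulli$(p)$ bit $R_c$ and a uniform \emph{position} $D_c\in(0,1)$, all independent. The cards with $R_c=1$ remain. The other cards are dealt in increasing order of position. In both constructions each card is dealt with probability $1-p$, independently of the others, and the dealt cards come in uniform order. The two laws therefore agree. The second construction has two properties that we will use.
\begin{enumerate}
\item[(P1)] Given $D=(D_c)$, the strategy is a machine with at most $2^s$ states that reads the independent bits $R_c$ once each, in a fixed order. On reading $R_c=1$ it keeps its state, and on reading $R_c=0$ it processes the type of $c$.
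\item[(P2)] The guess $G$ is determined by the bits and the positions of the dealt cards. Given these, the positions of the remaining cards are independent and uniform.
\end{enumerate}
When $(0,1)$ is cut into $T$ equal intervals, we call the intervals \emph{segments}, and we write $M_u$ for the state after the $u$-th segment.

\subsection{The end of the deck}\label{sec:end}
Write $(x)_j=x(x-1)\cdots(x-j+1)$. The next lemma says that, as far as factorial moments can tell, the player chooses among roughly $1+s/\mu$ types.

\begin{lemma}\label{lem:moments}
For every strategy with $s$ bits, $0<p<1$ and $1\leq j\leq m$,
$$\E[(W)_j]\leq\mu^j\min\Big\{n,\ 4+\frac{4j^4s}{\mu}\Big\}.$$
\end{lemma}
\begin{proof}
Single out $j$ cards of each type, and let $E_i$ be the event that the $j$ chosen cards of type $i$ all remain. Cards of the same type are exchangeable, so
$$\E[(W)_j]=(m)_j\,p^j\sum_{i=1}^n\PP(G=i\mid E_i).$$
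The sum is at most $n$. We must show that it is also at most $4+4j^4s/\mu$.

Use $T=j^2$ segments. Let $F_i$ be the event that the chosen cards of type $i$ have their positions in distinct segments. Then $\PP(F_i)\geq1-\binom j2/T\geq1/2$. By (P2), the events $F_i$ and $\{G=i\}$ are independent given $E_i$. Therefore
\begin{equation}\label{spread}
\PP(G=i\mid E_i)=\PP(G=i\mid E_i,F_i)\leq2\,\E\big[\one_{F_i}\,\PP(G=i\mid D,E_i)\big].
\end{equation}

Now condition on $D$. For a card $c$ in segment $u$, let $\nu_u$ be the law of $M_u$, let $\nu_u^c$ be its law given $R_c=1$, and put $\Delta_c=d_H(\nu_u^c,\nu_u)$. We have
$$p\,\Delta_c^2\leq p\,\KL(\nu_u^c\|\nu_u)\leq I(R_c;M_u).$$
Applying \eqref{info} in each segment gives
\begin{equation}\label{influence}
\sum_c\Delta_c^2\leq Ts/p.
\end{equation}

Suppose that $F_i$ holds, and list the chosen cards of type $i$ as $c_1,\dots,c_j$ in order of position. Let $\lambda_a$ be the law of $G$ given $R_{c_a}=\dots=R_{c_j}=1$, and let $\lambda_{j+1}$ be the law of $G$ with no bits prescribed. If $c_a$ lies in segment $u$, then $c_{a+1},\dots,c_j$ lie in later segments. Hence $\lambda_a$ and $\lambda_{a+1}$ are the images of $\nu_u^{c_a}$ and $\nu_u$ under one Markov kernel, namely running the machine through the later segments with those bits set to $1$. It follows that $d_H(\lambda_a,\lambda_{a+1})\leq\Delta_{c_a}$, and so
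$$\sqrt{\lambda_1(i)}\leq\sqrt{\lambda_{j+1}(i)}+\sum_{a=1}^j\Delta_{c_a}.$$
Squaring, we find that on $F_i$
$$\PP(G=i\mid D,E_i)\leq2\,\PP(G=i\mid D)+2j\sum_{a=1}^j\Delta_{c_a}^2.$$
Insert this in \eqref{spread}, drop the indicator and sum over $i$. The mean of $\Delta_c^2$ over $D$ is the same for all $m$ cards of a type. By \eqref{influence},
\[
\sum_{i=1}^n\PP(G=i\mid E_i)\leq4+4j\cdot\frac jm\,\E\sum_c\Delta_c^2\leq4+\frac{4j^4s}{\mu}.\qedhere
\]
\end{proof}

When $s$ is very small, the player cannot even keep naming a type that is still present. The following is a version of the bound of Menuhin \& Naor for arbitrary $m$.

\begin{lemma}\label{lem:last}
Every strategy with $s$ bits satisfies $I_1\leq2\sqrt s$, provided $s$ exceeds an absolute constant.
\end{lemma}
\begin{proof}
Let $\theta=\sqrt s$ and $p_0=e^{-\theta}/m$. We may assume $p_0\leq1/16$. The range $e^{-\theta}\leq\mu\leq1$ contributes at most $\theta$ to $I_1$. By Lemma \ref{lem:int}, the rest is at most the expected number of correct guesses on the last $t$ cards, where $t\sim\Bin(N,p_0)$ is independent of the order of the deck.

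The event $t>N/2$ has probability at most $2^Np_0^{N/2}\leq2^{-N}$ and contributes at most $1$. Condition on a value $t\leq N/2$. For a fixed state $\sigma$, let $K_\sigma$ be the score that the strategy would obtain on the last $t$ cards if it entered them in state $\sigma$. Given the preceding cards among these $t$, each of them has any specified type with probability at most $m/(N-t)\leq2/n$. Hence $\E e^{\theta K_\sigma}\leq\exp(2te^\theta/n)$. Summing over the states and using Jensen's inequality,
$$\E\max_\sigma K_\sigma\leq\frac{s\ln2+2te^\theta/n}{\theta}.$$
Since $\E t=ne^{-\theta}$, we get $I_1\leq\theta+1+(s\ln2+2)/\theta$. This is at most $2\sqrt s$ for large $s$.
\end{proof}

\subsection{The bulk of the deck}\label{sec:bulk}
Lemma \ref{lem:moments} loses powers of $j$, which is too costly when $m$ is large. We need a sharp answer to the following question: how large an endpoint can a machine with $s$ bits select among $n$ interleaved random walks? We will show that the machine's estimates of the walks are martingales of small total variance. Only about $k$ of them can therefore leave a neighbourhood of the origin, and only those compete for the maximum.

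\begin{lemma}\label{lem:select}
A machine with at most $2^s$ states reads independent Bernoulli$(p)$ bits $R_c$ once each, in a fixed order, with $0<p<1$. Its update rule may depend on $c$, and its final state determines $G\in\{1,\dots,n\}$. Suppose that the bits are divided into $T$ consecutive segments. Let $C_1,\dots,C_n$ be disjoint sets of bits, each containing at most $m$ bits in all and at most $B$ bits from any segment. Put $Z_i=\sum_{c\in C_i}(R_c-p)$. Then, for every integer $h\geq1$ with $4^{h-1}\leq T$,
$$\E Z_G\leq\sqrt{2mp(1-p)\Lambda}+\Lambda+\sqrt{mp}+4^{h-1}B,$$
where
$$\Lambda=\ln\Big(1+\min\Big\{n,\frac{4BTs}{hmp}\Big\}\Big).$$
\end{lemma}
\begin{proof}
Let $M_t$ be the state after segment $t$. We append empty segments, so that $M_t=M_T$ for $t>T$.

\smallskip
\textbf{The martingales.} Choose a spacing $w\in\{1,4,\dots,4^{h-1}\}$ and an offset $a\in\{1,\dots,w\}$. Put $t_0=0$ and $t_b=a+(b-1)w$ for $1\leq b\leq\beta$, where $\beta$ is the first index with $t_\beta\geq T$. We call the $t_b$ checkpoints; they are all less than $2T$. Block $b$ consists of the segments $u$ with $t_{b-1}<u\leq t_b$. Let $Z_{i,b}$ be the part of $Z_i$ coming from block $b$, and let $\mathcal G_b$ be generated by $M_{t_1},\dots,M_{t_b}$.

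Prescribing the states at all checkpoints imposes one condition on each block, namely that its bits lead from one prescribed state to the next. The blocks are independent, so
$$Y_{i,b}:=\E[Z_{i,b}\mid\mathcal G_\beta]=\E[Z_{i,b}\mid M_{t_{b-1}},M_{t_b}].$$
Block $b$ is independent of $\mathcal G_{b-1}$. For each $i$, the $Y_{i,b}$ are thus martingale differences for $(\mathcal G_b)$, and $|Y_{i,b}|\leq wB$. Put $Y_i=\sum_bY_{i,b}$. As $G$ is $\mathcal G_\beta$-measurable,
\begin{equation}\label{max}
\E Z_G=\E Y_G\leq\E\max_iY_i.
\end{equation}

\smallskip
\textbf{The choice of checkpoints.} We claim that for some $w$ and $a$,
\begin{equation}\label{variance}
V(w,a):=\sum_{i=1}^n\E Y_i^2\leq\frac{4BTs}{h}.
\end{equation}
For a bit $c$ in segment $u\leq t$, define
$$y_c(t)=\E[R_c-p\mid M_t,R_{<c}],\qquad d_c(t)=t-u+1.$$
Pinsker's inequality gives $2\,\E y_c(t)^2\leq I(R_c;M_t\mid R_{<c})$. By \eqref{info}, for every $t$,
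\begin{equation}\label{budget}
\sum_c\E y_c(t)^2\leq s/2,
\end{equation}
where $c$ runs over the first $t$ segments.

Fix $i$ and $b$, and let $c$ run over the bits of $C_i$ in block $b$. The state $M_{t_{b-1}}$ is a function of $R_{<c}$. Hence $Y_{i,b}$ is the conditional expectation of $\sum_cy_c(t_b)$ given $M_{t_{b-1}}$ and $M_{t_b}$. Moreover,
$$\sum_cd_c(t_b)^{-1/2}\leq B\sum_{d=1}^wd^{-1/2}\leq2B\sqrt w.$$
By Jensen's inequality and Cauchy--Schwarz,
$$\E Y_{i,b}^2\leq2B\sqrt w\,\sum_c\sqrt{d_c(t_b)}\;\E y_c(t_b)^2.$$
Sum this over $i$ and $b$, using orthogonality of martingale differences, and average over $a$. Each $t$ with $1\leq t<2T$ is a checkpoint for at most one offset, so
$$\frac1w\sum_{a=1}^wV(w,a)\leq2B\sum_{t=1}^{2T-1}\ \sum_{c:\,1\leq d_c(t)\leq w}\sqrt{\frac{d_c(t)}{w}}\;\E y_c(t)^2.$$
For any $d$, the sum of $\sqrt{d/w}$ over the powers of four $w\geq d$ is at most $2$. By \eqref{budget}, the sum of the right side over all $h$ spacings is therefore at most $4BTs$. This proves \eqref{variance}. We fix such $w$ and $a$.

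\smallskip
\textbf{The maximum.} Let $\rho=\sqrt{mp}$. Let $\tau_i$ be the first $b$ with $Y_{i,1}+\dots+Y_{i,b}\geq\rho$, and set $\tau_i=\infty$ if there is none. Kolmogorov's maximal inequality and \eqref{variance} give
$$1+\sum_i\PP(\tau_i<\infty)\leq1+\min\{n,V(w,a)/\rho^2\}\leq e^\Lambda.$$
Put $v=mp(1-p)$ and let $0<\theta<1$. Since $R_c-p\leq1$ has mean zero,
$$\E e^{\theta(R_c-p)}\leq1+p(1-p)(e^\theta-1-\theta)\leq\exp\Big(\frac{p(1-p)\theta^2}{2(1-\theta)}\Big).$$
The blocks after $b$ are independent of $\mathcal G_b$. Jensen's inequality thus gives
$$\E\big[e^{\theta\sum_{b'>b}Y_{i,b'}}\mid\mathcal G_b\big]\leq\E\,e^{\theta\sum_{b'>b}Z_{i,b'}}\leq e^{\psi},\qquad\psi=\frac{v\theta^2}{2(1-\theta)}.$$
If $\tau_i=\infty$, then $Y_i<\rho$. Otherwise $Y_i\leq\rho+wB+\sum_{b>\tau_i}Y_{i,b}$. Conditioning at $\tau_i$, we obtain
$$\E\exp\big(\theta(\max_iY_i-\rho-wB)\big)\leq1+e^\psi\sum_i\PP(\tau_i<\infty)\leq e^{\Lambda+\psi}.$$
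Hence $\E\max_iY_i\leq\rho+wB+(\Lambda+\psi)/\theta$. For $1/\theta=1+\sqrt{v/(2\Lambda)}$, the last term equals $\Lambda+\sqrt{2v\Lambda}$. The lemma now follows from \eqref{max}.
\end{proof}

One obstacle remains before this can be applied to the deck. When $n$ is very large, some types have many positions in a single segment. Property (P2) shows that the player cannot profit from them, and this makes the next bound uniform in $n$.

\begin{lemma}\label{lem:bulk}
Let $k\geq1$, $0<p<1$ and $\Lambda_p=\ln(600k/p^2)$. Every strategy with $s$ bits satisfies
$$A(p)\leq\sqrt{2mp(1-p)\Lambda_p}+\Lambda_p+\sqrt{mp}+\frac{Cm^{3/8}}{p},$$
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Take
$$T=\lceil m^{3/4}\rceil,\qquad B=6m^{1/4}/p,\qquad h=1+\lfloor\tfrac18\log_4m\rfloor.$$
Suppose that segment $u$ contains $m_{iu}$ cards of type $i$, of which $x_{iu}$ remain. Let $C_i$ consist of the cards of type $i$ in those segments for which $m_{iu}\leq B$, and define $Z_i$ as in Lemma \ref{lem:select}. Then
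$$X_i-mp=Z_i+\sum_{u:\,m_{iu}>B}(x_{iu}-pm_{iu})\leq Z_i+m\sum_{u=1}^T\one\{x_{iu}>6m^{1/4}\}.$$
Condition on the bits and on the positions of the dealt cards. By (P2), $x_{Gu}$ is then a $\Bin(X_G,1/T)$ variable, with mean at most $m^{1/4}$. Markov's inequality applied to $e^{x_{Gu}}$ shows that it exceeds $6m^{1/4}$ with probability at most $e^{-4m^{1/4}}$. Therefore
$$A(p)\leq\E Z_G+mTe^{-4m^{1/4}}=\E Z_G+O(1).$$

The sets $C_i$ depend only on $D$. By (P1) we may apply Lemma \ref{lem:select} conditionally on $D$. We have $4^{h-1}\leq m^{1/8}\leq T$, as well as $BT\leq12m/p$ and $\ln(2m)\leq12h$. It follows that $4^{h-1}B\leq6m^{3/8}/p$ and
$$\frac{4BTs}{hmp}\leq\frac{576\,s}{p^2\ln(2m)}.$$
Thus $\Lambda\leq\Lambda_p$, and the claim follows.
\end{proof}

\subsection{The strategy}\label{sec:strategy}
Assume $k\to\infty$, so that $n,s\to\infty$. The player divides the memory into two halves. The first half holds the exact number of remaining cards of each of the types $1,\dots,\lfloor k/3\rfloor$. This takes at most $(2m)^{k/3}\leq e^{s/3}\leq2^{s/2}$ states.

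The second half is used only if $m<s$. In that case put
$$r=\min\{n,\lfloor2^{\sqrt s/20}\rfloor\},\qquad q=\Big\lfloor\frac{s}{2\log_2^2(4mr)}\Big\rfloor-1.$$
Since $\log_2(4mr)\leq\sqrt s/20+\log_2(4s)$, we have $q\geq100$ for large $s$. Choose a prime $Q\in(r,2r]$. For $0\leq l\leq\lceil\log_2r\rceil$, let $n_l=\min\{2^l,r\}$. The $l$-th \emph{summary} consists of the total number of remaining cards of types $1,\dots,n_l$, together with the truncated polynomial
$$\prod_{i=1}^{n_l}(1+iz)^{X_i}\in\mathbb F_Q[z]/(z^{q+1}).$$
When a card of type $i\leq n_l$ is dealt, the player lowers the total by one and divides by the unit $1+iz$. Each summary takes at most $(mr+1)Q^q\leq(4mr)^{q+1}$ values, and there are at most $\log_2(4mr)$ summaries. Together they need at most $2^{s/2}$ states.

If the total in a summary is at most $q$, the truncation loses nothing, and factoring the polynomial reveals $X_1,\dots,X_{n_l}$. Among all types whose counts are known from either half of the memory, the player names one with the most copies left.

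\begin{lemma}\label{lem:lowbulk}
For this strategy, $A(p)\geq0$ for all $p$. If $m/L\to\infty$, then
$$\int_{1/m}^1A(p)\,\frac{dp}{p}\geq\Big(\frac{\pi}{\sqrt2}-o(1)\Big)\sqrt{mL}.$$
\end{lemma}
\begin{proof}
We have $W\geq\max_{i\leq k/3}X_i\geq X_1$, which gives the first claim. Fix $p,\varepsilon\in(0,1)$ and put $x=\sqrt{2(1-\varepsilon)mp(1-p)L}$, so that $\sqrt m\ll x\ll m$. In this range, the moderate deviation theorem \cite[Theorem 3.7.1]{DZ98} gives
$$\ln\PP(X_1\geq mp+x)\sim-\frac{x^2}{2mp(1-p)}=-(1-\varepsilon)L.$$
By independence, $\PP(W\geq mp+x)\to1$. Hence
$$A(p)\geq x\,\PP(W\geq mp+x)-\E|X_1-mp|\geq(1-o(1))x.$$
As $\varepsilon$ is arbitrary, $\liminf A(p)/\sqrt{mL}\geq\sqrt{2p(1-p)}$. We conclude by Fatou's lemma and the identity $\int_0^1\sqrt{(1-p)/p}\,dp=\pi/2$.
\end{proof}

\begin{lemma}\label{lem:lowend}
Suppose $m<s$. Then this strategy eventually satisfies $I_1\geq\frac13\ln r$. If moreover $s/\ell^2\to\infty$, then
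$$\sum_{j=1}^mI_j\geq\ell+\Sigma-o(\Phi+\ell).$$
\end{lemma}
\begin{proof}
For $\mu\leq1$, take the largest $l$ with $n_l\mu\leq q/4$. Then $n_l\geq\min\{r,q/(8\mu)\}$. By Chebyshev's inequality, the total in the $l$-th summary exceeds $q$ with probability at most $1/q$. For $1\leq j\leq m$, we also have
$$\PP(X_1\geq j)\geq\binom mjp^j(1-p)^{m-j}\geq e^{-1}(\mu/j)^j.$$
Put $\omega=\min\{q/8,\ln r\}$ and $\eta=1/q+e^{-\omega/e}$. By independence of the $X_i$,
\begin{equation}\label{found}
\PP(W\geq j)\geq1-\eta\quad\text{whenever}\quad\min\{r\mu^j,\,q\mu^{j-1}/8\}\geq\omega j^j.
\end{equation}
Taking $j=1$ gives $I_1\geq(1-\eta)\ln(r/\omega)$. Eventually $\omega\geq12$ and so $\eta\leq1/2$. As $r\to\infty$, the first claim follows.

Now let $s/\ell^2\to\infty$. Then eventually $r=n$, and $\log_2(4mn)=o(\sqrt s)$. Thus $q\to\infty$, $\eta\to0$ and $I_1\geq(1-o(1))\ell$. Moreover,
$$\ln q\geq L-O(\ln\ell+\ln(2m)),\qquad\ln\omega\leq\ln\ell.$$
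For $2\leq j\leq m$, it follows from \eqref{found} that
$$I_j\geq(1-\eta)\min\Big\{\frac{\ell}{j},\frac{L}{j-1}\Big\}-O\Big(\frac{\ln\ell+\ln(2m)}{j}+\ln j\Big).$$
We sum this over $2\leq j\leq J$, where $J=\min\{m,\lfloor L/\ln^2L\rfloor\}$. By \eqref{small}, the errors add up to
$$O(\ln^2\ell+\ln^2(2m)+L/\ln L)=o(\Phi+\ell).$$
If $J<m$, the terms of $\Sigma$ that we have left out total at most $L(1+\ln(m/J))$. The inequality $\ln x\leq\ln y+\sqrt{x/y}$, with $x=m/J$ and $y=\ln^4L$, bounds this by
$$O\big(L\ln\ln L+\sqrt{mL}/\ln L\big).$$
Since $\ln m\geq\ln J\sim\ln L$ in this case, the bound is $o(\Phi)$ by \eqref{small}.
\end{proof}

\subsection{Proof of the Main Result}\label{sec:final}
\begin{proof}
By passing to subsequences, we may assume that $m$ is constant or tends to infinity, that $m/L$ is bounded or tends to infinity, and that one of $m<s$ and $m\geq s$ holds throughout. We first prove that
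\begin{equation}\label{upper}
S_{n,m}(s)-m\leq(1+o(1))\Phi+\min\{\ell,2\sqrt s\}.
\end{equation}
To do so, take an optimal strategy and estimate \eqref{split} in three ranges.

\smallskip
\textbf{The range $p\leq1/m$.} We have $\PP(W\geq j)\leq\E[(W)_j]/j!$ and $8j^4/j!\leq108$. For $\mu\leq1$, Lemma \ref{lem:moments} therefore gives
$$\PP(W\geq j)\leq\min\{1,\ n\mu^j,\ 108s\mu^{j-1}\}.$$
For $K\geq1$ and $a>0$, one has $\int_0^1\min\{1,K\mu^a\}\,d\mu/\mu=(1+\ln K)/a$. Together with Lemma \ref{lem:last}, this shows that $I_1\leq\min\{\ell+1,2\sqrt s\}$ and
$$I_j\leq\min\Big\{\frac{\ell+1}{j},\frac{\ln(108s)+1}{j-1}\Big\}\qquad(j\geq2).$$
Either $L=\ell$ or $\ln s=L+\ln\ln(2m)$. In both cases we obtain
$$\sum_{j=1}^mI_j\leq\min\{\ell,2\sqrt s\}+\Sigma+O(\ln^2(2m)).$$
If $m$ is constant, the integral in \eqref{split} is at most $m\ln m=O(1)$, and \eqref{upper} follows. We may thus assume $m\to\infty$ in the other two ranges.

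\smallskip
\textbf{The range $1/m\leq p\leq1/\ln m$.} Let $\Gamma=L+5\ln m+3$, so that $\min\{n,8m^4s\}\leq e^\Gamma$. Since $\mu\geq1$, Lemma \ref{lem:moments} gives $\E[(W)_j]\leq\mu^je^\Gamma$ for $j\leq m$. Using $(W)_j\geq(W-j+1)_+^j$ and Jensen's inequality, we find
$$\E W\leq j-1+\mu e^{\Gamma/j}.$$
This also holds for $j>m$, because $W\leq m$. Taking $j=\lceil y\rceil$, we get
$$A(p)\leq y+\mu(e^{\Gamma/y}-1)\qquad\text{for all }y>0.$$
We choose $y=\sqrt{\mu\Gamma}$ if $\mu\geq\Gamma$, and $y=2\Gamma/\ln(e\Gamma/\mu)$ if $\mu<\Gamma$. This yields
$$A(p)\leq3\sqrt{\mu\Gamma}+\frac{2\Gamma}{\ln(e\Gamma/\mu)}\,\one\{\mu<\Gamma\}.$$
In the second term, $\ln(e\Gamma/\mu)$ runs over a subinterval of $[1,\infty)$ of length at most $\ln m$. Hence, by \eqref{small},
$$\int_{1/m}^{1/\ln m}A(p)\,\frac{dp}{p}\leq6\sqrt{\frac{m\Gamma}{\ln m}}+2\Gamma\ln(1+\ln m)=o(\Phi).$$

\smallskip
\textbf{The range $p\geq1/\ln m$.} We integrate the bound of Lemma \ref{lem:bulk}. Its first term contributes at most
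$$\sqrt{2m}\int_0^1\sqrt{\frac{1-p}{p}}\Big(\sqrt L+\sqrt{\ln(600/p^2)}\Big)dp=\frac{\pi}{\sqrt2}\sqrt{mL}+O(\sqrt m).$$
The other three terms contribute
$$O\big((L+\ln\ln m)\ln\ln m+\sqrt m+m^{3/8}\ln m\big)=o(\Phi).$$
This completes the proof of \eqref{upper}.

\smallskip
\textbf{Matching the bounds.} For the lower bounds we use \eqref{split} with the strategy of Section \ref{sec:strategy}.

Suppose first that $m\geq s$. Then $L=O(\ln m)$, so $m/L\to\infty$, and both $\Sigma$ and $\sqrt s$ are $o(\sqrt{mL})$. In case (a), so is $\ell$. Lemma \ref{lem:lowbulk} and \eqref{upper} give $S_{n,m}(s)-m\sim\pi\sqrt{mL/2}$, which is the assertion in both (a) and (b).

Next suppose that $m<s$ and $s/\ell^2\to\infty$. If $m/L\to\infty$, Lemmas \ref{lem:lowbulk} and \ref{lem:lowend} give
$$S_{n,m}(s)-m\geq(1-o(1))(\Phi+\ell).$$
If $m/L$ is bounded, they give the same bound, because then $\sqrt{mL}=o(\Phi+\ell)$. Indeed, $\sqrt{mL}=O(\sqrt\ell)$ when $m$ is constant, and $\sqrt{mL}=O(L)=o(\Sigma)$ when $m\to\infty$. Together with \eqref{upper}, this proves (a).

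Finally suppose that $m<s$ and $s=O(\ell^2)$. Then $\Sigma=O(\ln^2s)=o(\sqrt s)$, so \eqref{upper} gives the upper bound in (b). Also $\ln r\geq c\sqrt s$, where $c>0$ depends only on the bound for $s/\ell^2$. If $m/L\to\infty$, Lemmas \ref{lem:lowbulk} and \ref{lem:lowend} give
$$S_{n,m}(s)-m\geq\Big(\frac{\pi}{\sqrt2}-o(1)\Big)\sqrt{mL}+\frac c4\sqrt s.$$
If $m/L$ is bounded, the same inequality holds because $\sqrt{mL}=O(\ln s)=o(\sqrt s)$. This proves (b).
\end{proof}

\end{document}
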